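\documentclass{amsart}
\usepackage[a4paper,hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dia}[1]{\langle #1\rangle}
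\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\begin{document}

\title{Japaridze's completeness theorem for elementary arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Japaridze's theorem says that $\GLP$ is the joint provability logic of the predicates ``provable in $T$ from true $\Pi_n$-sentences'' when $T$ is a sound extension of Peano arithmetic.
We ask whether this holds for elementary arithmetic $\EA$, which is the base theory in the proof-theoretic applications of $\GLP$ but lacks the induction used in Solovay's construction.
We show that it does: the logic of an elementarily axiomatized extension $T$ of $\EA$ is $\GLP$ if and only if $T$ is consistent with each of its uniform reflection principles.
Following an idea of Ichikawa, we compare witnesses only in the presence of reflection, and we replace the search for a least witness by a cyclic search for refutations.
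The same method shows that the joint logic of provability and $\omega$-provability, with or without oracles, is the bimodal fragment of $\GLP$ for every true elementarily axiomatized extension of $\SAC$.
Without oracles, this fails for $\ACA$.
\end{abstract}

\maketitle

\section{Introduction}

Solovay~\cite{Sol76} proved that the provability logic of $\PA$ is $\GL$, and de Jongh, Jumelet and Montagna~\cite{dJJM91} showed that the same holds for all sound theories down to elementary arithmetic $\EA$.
Let $[n]_T\varphi$ say that $\varphi$ is provable in $T$ from true $\Pi_n$-sentences.
Its dual $\dia{n}_T\top$ is the uniform $\Sigma_n$-reflection principle for $T$.
Smory\'nski~\cite{Smo85} studied these predicates one at a time, and Japaridze~\cite{Jap88} and Ignatiev~\cite{Ign93} determined their joint logic $\GLP$; Beklemishev~\cite{Bek11} gave a simpler proof.
The result, known as Japaridze's theorem, says that the logic is $\GLP$ provided that \emph{$T$ contains $\PA$} and is consistent with its reflection principles; see~\cite[Theorem~7.4]{BG14} and~\cite{BBT18}.

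The applications of $\GLP$ take place over a much weaker theory.
In Beklemishev's analysis of $\PA$ and its fragments~\cite{Bek04,Bek05}, the modalities are read over $\EA$, where $\dia{n+1}\top$ is $\IS_n$ for $n\ge1$.
The logic $\GLP$ is sound for this reading.
We ask whether it is complete, or whether reflection principles over $\EA$ obey further modal laws.

The known completeness proofs do not decide this.
Solovay's construction chooses between several sentences $[n]_T\varphi_i$ by looking for the first witness of any of them.
Being a witness is a $\Pi_n$-property, so this step uses the least number principle for $\Pi_n$-formulas, which is equivalent to $\IS_n$.
No fragment $\IS_k$ provides it for all $n$.
Our first result removes the need for it.

\begin{theorem}\label{thm:A}
Let $T$ be an elementarily axiomatized extension of $\EA$.
The provability logic of $([n]_T)_{n<\omega}$ over $T$ is $\GLP$ if and only if $T+\dia{n}_T\top$ is consistent for every $n$.
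In particular, it is $\GLP$ for every sound $T$, such as $\EA$, $\PRA$ and $\IS_k$.
\end{theorem}

The proof starts from an idea of Ichikawa~\cite{Ich26}.
To prove a Friedman--Goldfarb--Harrington theorem for $\omega$-provability, he has to compare witnesses that are well-orderings, although the $\omega$-models in question need not satisfy the comparability of well-orderings.
He uses comparability only outside these models, and inside them he needs only that one genuine witness excludes its competitors.
In Section~\ref{sec:solovay} we show that this division of labour suffices for the whole of Solovay's construction.
The choice between the sentences $[n]\varphi_i$ has to be made only under the assumption $\dia{n}\top$, provided that the outcome is respected under $[n]$.
We call formulas that make such a choice \emph{selectors}.

Over $\EA$, the assumption $\dia{n}\top$ yields $\IS_{n-1}$, which is still one level too little for least witnesses.
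We close this gap in Section~\ref{sec:arith}.
The sentences $[n]\varphi_i$ are visited in cyclic order, and at each visit we wait until all candidate witnesses up to the current time have been refuted.
If one of the sentences is true, then some wait lasts forever, and we select the sentence at which this happens.
The selected sentence need not have the least witness, and a least witness need not exist.

Our second result concerns $\omega$-provability in second-order arithmetic.
Write $[\omega]_T\varphi$ if $\varphi$ holds in all countable coded $\omega$-models of $T$, and $[\omega^*]_T\varphi$ if there is a set, the \emph{oracle}, such that $\varphi$ holds in all those that contain it.
For full second-order arithmetic, Solovay showed that the logic of $\omega$-provability is $\GL$, and Boolos showed that its joint logic with ordinary provability is the bimodal fragment $\GLP_2$ of $\GLP$; see~\cite{Boo93}.
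The predicate $[\omega^*]_T$ is dual to the $\omega$-model reflection principle of Pakhomov and Walsh~\cite{PW23}.
Ichikawa~\cite[Section~2]{Ich26} observes that $\GL$ is sound for it, but does not consider completeness.

\begin{theorem}\label{thm:B}
Let $T$ be an elementarily axiomatized extension of $\SAC$, let $[0]$ be provability in $T$, and let $[1]$ be either $[\omega]_T$ or $[\omega^*]_T$.
The provability logic of $([0],[1])$ over $T$ is $\GLP_2$ if and only if $T\nvdash[1]^k\bot$ for every $k$.
In particular, it is $\GLP_2$ for every true $T$, such as $\SAC$ and $\ATR$.
\end{theorem}

This is proved in Section~\ref{sec:omega}.
For $[\omega]_T$ and $T\supseteq\ATR$, one could also adapt the argument of Solovay and Boolos.
For $[\omega^*]_T$, that argument calls for a shortest well-ordering in a $\Sigma^1_2$-class, and we replace this step by a transfinite version of the cyclic search.
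The theory $\SAC$ cannot be replaced by $\ACA$: the logic of $[\omega]_{\ACA}$ properly contains $\GL$ (Proposition~\ref{prop:aca}).

\subsection*{Origins of the method}
Besides Ichikawa's idea, we use the following.
Solovay's function is replaced by finitely many comparisons, as in~\cite{dJJM91}, and the passage from Kripke models to $\GLP$ follows~\cite{Bek11}.
Lemma~\ref{lem:small} is a small reflection principle of the kind used by \v Svejdar~\cite{Sve83} and by Berarducci and Verbrugge~\cite{BV93}.
Letting several searches take turns is familiar from Ladner's delayed diagonalization~\cite{Lad75}.
The orders $D_i(\gamma)$ of Section~\ref{sec:omega} come from the Shoenfield tree, as in Girard's normal form for $\Pi^1_2$-statements.

\section{Preliminaries}\label{sec:prelim}

For $1\le N\le\omega$, the logic $\GLP_N$ has modalities $[n]$ for $n<N$, with duals $\dia{n}$.
Its rules are modus ponens and necessitation.
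Its axioms are the tautologies and, for $n<N$ and $m<n$,
\begin{gather*}
[n](A\to B)\to([n]A\to[n]B),\qquad [n]([n]A\to A)\to[n]A,\\
[m]A\to[n]A,\qquad \dia{m}A\to[n]\dia{m}A.
\end{gather*}
Thus $\GL=\GLP_1$ and $\GLP=\GLP_\omega$.
These logics prove $[n]A\to[n][n]A$, and $\GLP$ proves $\dia{n+1}\top\to\neg[n]^k\bot$.
None of them proves a formula $[n]^k\bot$.

A \emph{$J$-frame} is a finite set $W$ with transitive irreflexive relations $R_0,\dots,R_t$ such that, for $m<n$,
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} $xR_ny$ implies $R_m(x)=R_m(y)$, where $R_m(x):=\{z:xR_mz\}$;
\item\label{J2} $xR_my$ and $yR_nz$ imply $xR_mz$.
\end{enumerate}
Beklemishev~\cite{Bek10} proved that a sublogic $\mathsf J$ of $\GLP$ is complete for these frames.
We use this in the following form.

\begin{proposition}\label{prop:J}
Let $t<N$, and let $A$ be a formula in $[0],\dots,[t]$ with $\GLP_N\nvdash A$.
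There is a Kripke model on a $J$-frame in which $A$ fails at some node, and in which $[m]B\to[i]B$ holds at all nodes whenever $[m]B$ is a subformula of $A$ and $m\le i\le t$.
\end{proposition}

\begin{proof}
Let $C$ be the conjunction of these implications, and let $C^+$ be $C\land\bigwedge_{i\le t}[i]C$.
Since $\GLP_N\vdash C^+$, the formula $C^+\to A$ is not provable in $\mathsf J$, so it fails at a node $w$ of a model on a $J$-frame.
By \ref{J1} and~\ref{J2}, the set $\{w\}\cup\bigcup_{i\le t}R_i(w)$ is closed under all the relations.
Restrict the model to this set.
\end{proof}

The theory $\EA$ is $\mathsf I\Delta_0(\exp)$, and $\Sigma_0=\Pi_0$ is the class of elementary formulas.
Every theory $T$ comes with an elementary formula defining its axioms, and provably contains $\EA$.
We write $\Box_T$ for the associated provability predicate.

\begin{definition}
A sequence $([n])_{n<N}$ of formulas with one free number variable is a \emph{provability sequence} for $T$ if $T\vdash\varphi$ implies $T\vdash[n]\varphi$, and $T$ proves all instances of the axioms of $\GLP_N$ by sentences.
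Here $[n]\varphi$ abbreviates $[n](\gn{\varphi})$.
A \emph{realization} $*$ assigns sentences to the propositional variables, and is extended to all modal formulas in the obvious way.
The \emph{provability logic} of the sequence over $T$ is the set of all $A$ such that $T\vdash A^*$ for every realization $*$.
\end{definition}

For an arithmetical theory $T$, put $[0]_T:=\Box_T$.
For $n\ge1$, let $\Tr_n(z)$ be the usual $\Pi_n$ truth predicate for $\Pi_n$-sentences, and put
\[
[n]_T\varphi:\equiv\exists z\bigl(\Tr_n(z)\land\Box_T(\Tr_n(\bar z)\to\varphi)\bigr),
\]
where $\bar z$ is the numeral of $z$.
We write $\IS_0$ for $\EA$.
The following facts are standard; see~\cite{Bek05} and~\cite[Sections~2 and~3]{KB19}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The formulas $[n]_T$ form a provability sequence for $T$.
Moreover, $\EA$ proves that the $[n]_T$-provable sentences include the theorems of $T$ and are closed under modus ponens.
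\item\label{A2} $\EA\vdash\forall x(\sigma(x)\to[n]_T\sigma(\bar x))$ for every $\Sigma_{n+1}$-formula $\sigma$.
\item\label{A3} $\EA+\dia{n}_T\top$ proves $\IS_{n-1}$ for $n\ge1$ (Leivant and Ono).
\end{enumerate}
Let $\Delta_0(\Sigma_m)$ be the closure of $\Sigma_m$ under connectives and bounded quantifiers.
The theory $\IS_m$ proves the least number principle for these formulas, and proves that the bounded sets they define are coded.
For $m\ge1$ it also proves $\Sigma_m$-collection~\cite[Section~I.2]{HP93}.

\section{Solovay's construction with selectors}\label{sec:solovay}

Throughout this section, $([n])_{n<N}$ is a provability sequence for $T$.

\begin{definition}\label{def:sel}
The predicate $[n]$ \emph{has selectors} if for every $k\ge1$ there are formulas $\rho_0,\dots,\rho_{k-1}$ in $k$ free number variables with the following property.
For all sentences $\varphi_0,\dots,\varphi_{k-1}$, writing $\rho_i$ for $\rho_i(\gn{\varphi_0},\dots,\gn{\varphi_{k-1}})$, the theory $T+\dia{n}\top$ proves
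\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\rho_i\to[n]\varphi_i$;
\item\label{S2} $\bigvee_i[n]\varphi_i\to\bigvee_i\rho_i$;
\item\label{S3} $\rho_i\to[n]\bigl(\rho_i\land\bigwedge_{j\ne i}\neg\rho_j\bigr)$.
\end{enumerate}
\end{definition}

Ordinary provability has selectors.
Let $\rho_i$ say that, among the pairs $(p,j)$ such that $p$ is a proof of $\varphi_j$, there is a lexicographically least one and it has $j=i$.
These are $\Sigma_1$-sentences, and $\EA$ proves \ref{S1}, \ref{S2} and that they exclude each other.
So \ref{S3} follows from provable $\Sigma_1$-completeness.

Definition~\ref{def:sel} requires nothing when $[n]\bot$ holds.
The next lemma shows that a default choice can be made in that case.

\begin{lemma}\label{lem:total}
Suppose that $[n]$ has selectors.
For every $k\ge1$ there are formulas $c_0,\dots,c_{k-1}$ in $k$ free variables such that, for all sentences $\varphi_0,\dots,\varphi_{k-1}$ and with the same abbreviation, $T$ proves
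\[
c_i\to[n]\varphi_i\land[n]c_i,\qquad\neg(c_i\land c_j)\quad(i\ne j),\qquad\bigvee_i[n]\varphi_i\to\bigvee_ic_i.
\]
\end{lemma}

\begin{proof}
Let $e_i$ be $\rho_i\land\bigwedge_{j\ne i}\neg\rho_j$, and let $\beta$ be $\bigvee_j[n]\varphi_j$.
Put $c_i:\equiv\beta\land e_i$ for $i>0$, and $c_0:\equiv\beta\land\bigwedge_{i>0}\neg e_i$.
The second and third claims are tautologies, and so is $\beta\land e_i\to c_i$ for every $i$.

For the first claim we argue in $T$.
It is trivial if $[n]\bot$, so assume $\dia{n}\top$ and $c_i$.
By~\ref{S3}, two distinct sentences $\rho_j$ would together give $[n]\bot$.
Hence, by $\beta$ and~\ref{S2}, exactly one $\rho_j$ holds.
Then $c_j$ holds, so $j=i$.
Now \ref{S1} gives $[n]\varphi_i$ and hence $[n]\beta$, and \ref{S3} gives $[n]e_i$.
Therefore $[n]c_i$.
\end{proof}

Suppose now that $[0],\dots,[t]$ have selectors, and fix a $J$-frame $(W,R_0,\dots,R_t)$ with $0\notin W$.
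Add the node $0$ with $R_0(0):=W$ and $R_m(0):=\varnothing$ for $m>0$.
The result is again a $J$-frame.
We define sentences $S_x$ for $x\in W\cup\{0\}$ by simultaneous diagonalization.

For each $x$ and $m\le t$ with $R_m(x)\ne\varnothing$, let $c^{x,m}_y$, for $y\in R_m(x)$, be the sentences of Lemma~\ref{lem:total} for the predicate $[m]$ and the list $(\neg S_y)_{y\in R_m(x)}$.
A \emph{walk} is a finite sequence of pairs that starts at $(0,0)$, ends at a pair $(x,t+1)$, and consists of steps of the following two kinds, where $m\le t$.
\begin{itemize}
\item A \emph{move} leads from $(x,m)$ to $(y,m)$ with $y\in R_m(x)$.
Its \emph{guard} is $c^{x,m}_y$.
\item A \emph{pass} leads from $(x,m)$ to $(x,m+1)$.
Its guard is $\bigwedge_{y\in R_m(x)}\dia{m}S_y$.
\end{itemize}
There are only finitely many walks.
A walk, or an initial part of one, is \emph{realized} if the guards of all its steps hold.
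We choose the sentences $S_x$ so that $T$ proves that $S_x$ holds if and only if some walk ending at $(x,t+1)$ is realized.

For $x\in W$, let $E_m(x)$ be the set of all $y$ for which there is $u\in W$ such that
\begin{equation}\label{eq:E}
\bigl(u=x\text{ or }uR_jx\text{ for some }j>m\bigr)\quad\text{and}\quad uR_iy\text{ for some }i\ge m.
\end{equation}

\begin{lemma}\label{lem:solovay}
The theory $T$ proves the following.
\begin{enumerate}[label=(\roman*)]
\item Exactly one of the sentences $S_x$ holds.
\item $S_x\to\dia{m}S_y$, whenever $xR_my$.
\item $S_x\to[m]\bigvee_{y\in E_m(x)}S_y$, whenever $x\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue in $T$.
By Lemma~\ref{lem:total}, exactly one of the steps leaving a pair $(x,m)$ has a true guard.
So exactly one walk is realized, which gives~(i).

Assume $S_x$, and let $(u,m)$ be the last pair of the realized walk with second coordinate $m$.
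All later moves are along relations $R_j$ with $j>m$, and their indices do not decrease.
By transitivity and~\ref{J2}, either $u=x$ or $uR_jx$ for some $j>m$.
Hence $R_m(u)=R_m(x)$ by~\ref{J1}, and the guard of the pass from $(u,m)$ gives~(ii).

For~(iii), let $x\in W$.
Then $u\ne0$, because $R_j(0)=\varnothing$ for $j>0$.
Let $\pi$ be the part of the walk up to $(u,m)$.
Each of its guards $g$ satisfies $g\to[m]g$.
For a move, this follows from Lemma~\ref{lem:total} and the axioms $[n]A\to[m]A$ for $n<m$.
For a pass, $g$ is a conjunction of sentences $\dia{n}S_y$ with $n<m$, and the last axiom of $\GLP_N$ applies.
So we have $[m](\pi\text{ is realized})$.
Moreover, $\pi$ enters $u$ by a move along some $R_n$ with $n\le m$.
Its guard implies $[n]\neg S_u$, and hence $[m]\neg S_u$.

Now $T$ proves that if $\pi$ is realized and $S_u$ fails, then the realized walk extends $\pi$ and makes a further move.
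In that case it ends at a node $y$ with $uR_iy$ for some $i\ge m$, and so $y\in E_m(x)$.
Applying this under $[m]$ gives~(iii).
\end{proof}

\begin{theorem}\label{thm:abstract}
Suppose that $[n]$ has selectors for every $n<N$.
Then the provability logic of $([n])_{n<N}$ over $T$ is $\GLP_N$ if and only if $T\nvdash[t]^k\bot$ for all $t<N$ and all $k$.
\end{theorem}

\begin{proof}
The logic contains $\GLP_N$ by the definition of a provability sequence.
The condition is necessary because $\GLP_N\nvdash[t]^k\bot$.
Suppose that it holds, and let $A$ be a formula in $[0],\dots,[t]$ that is not provable in $\GLP_N$.
Take a model on $W$ as in Proposition~\ref{prop:J}, with $A$ false at $w$.
Put $p^*:\equiv\bigvee\{S_x:x\in W,\ x\Vdash p\}$.
We claim that, for all $x\in W$ and all subformulas $B$ of $A$,
\begin{equation}\label{eq:truth}
x\Vdash B\ \Longrightarrow\ T\vdash S_x\to B^*,\qquad x\nVdash B\ \Longrightarrow\ T\vdash S_x\to\neg B^*.
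\end{equation}

We use induction on $B$.
The case of a variable follows from Lemma~\ref{lem:solovay}(i), and the Boolean cases are clear.
If $x\nVdash[m]B$, choose $y\in R_m(x)$ with $y\nVdash B$ and apply Lemma~\ref{lem:solovay}(ii).
Suppose that $x\Vdash[m]B$.
Let $y\in E_m(x)$, and let $u$ and $i$ be as in~\eqref{eq:E}.
Then $u\Vdash[m]B$ by~\ref{J1}, so $u\Vdash[i]B$ by the choice of the model, and so $y\Vdash B$.
The induction hypothesis and Lemma~\ref{lem:solovay}(iii) now give $T\vdash S_x\to[m]B^*$.

Since $E_t(x)=R_t(x)$, Lemma~\ref{lem:solovay}(iii) and induction along $R_t$ show that
\begin{equation}\label{eq:height}
T\vdash S_x\to[t]^{|W|}\bot\qquad\text{for all }x\in W.
\end{equation}
Suppose that $T\vdash A^*$.
Then $T\vdash\neg S_w$ by~\eqref{eq:truth}, so $T\vdash[0]\neg S_w$, and so $T\vdash\neg S_0$ by Lemma~\ref{lem:solovay}(ii).
By Lemma~\ref{lem:solovay}(i) and~\eqref{eq:height}, $T\vdash[t]^{|W|}\bot$, contrary to the condition.
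\end{proof}

\section{\texorpdfstring{Selectors for $n$-provability}{Selectors for n-provability}}\label{sec:arith}

Fix an arithmetical theory $T$, a number $n\ge1$ and sentences $\varphi_0,\dots,\varphi_{k-1}$.
We write $[n]$ for $[n]_T$.
The formulas below depend on the $\varphi_i$ only through their codes, which can be left as free variables, as Definition~\ref{def:sel} requires.

Write $\Tr_n(z)$ as $\forall v\,\psi(z,v)$ with $\psi\in\Sigma_{n-1}$.
Let $\theta_i(u,v)$ be a $\Sigma_{n-1}$-formula saying that $u$ is a pair $(z,p)$, that $p$ is a $T$-proof of $\Tr_n(\bar z)\to\varphi_i$, and that $\psi(z,v)$ holds.
Then
\[
\EA\vdash[n]\varphi_i\leftrightarrow\exists u\forall v\,\theta_i(u,v).
\]
We regard $u$ as a candidate witness, and a number $v$ with $\neg\theta_i(u,v)$ as a refutation of it.
Put
\begin{align*}
P_i(a,b)&:\equiv a<b\land\forall u\le a\,\exists v\le b\,\neg\theta_i(u,v),\\
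G_i(a,b)&:\equiv P_i(a,b)\land\forall b'<b\,\neg P_i(a,b'),\\
H_i(a)&:\equiv\forall b\,\neg P_i(a,b).
\end{align*}

\begin{definition}
A \emph{run} is a coded sequence $s=(a_0,\dots,a_l)$ such that $a_0=0$ and $G_i(a_j,a_{j+1})$ holds whenever $j<l$ and $j\equiv i\pmod k$.
Its \emph{colour} is the residue of $l$ modulo $k$.
A run of colour $i$ \emph{halts} if $H_i(a_l)$.
Let $\rho_i$ say that there is a halting run of colour $i$.
\end{definition}

The formula $\Run(s)$, saying that $s$ is a run, is $\Delta_0(\Sigma_{n-1})$.
We need four lemmas.
The first uses no induction beyond $\EA$, so it is available under $[n]$.

\begin{lemma}\label{lem:excl}
$\EA\vdash\neg(\rho_i\land\rho_j)$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be halting runs.
If they differ at a position where both are defined, then there is a least such position, since comparing two coded sequences is elementary.
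This position is not $0$.
It is not a successor either, because $G_i(a,b)$ and $G_i(a,b')$ imply $b=b'$ by the minimality clause.
So one run, say $s=(a_0,\dots,a_l)$ of colour $i$, is an initial segment of the other.
If $s'$ were longer, its next entry $b$ would satisfy $P_i(a_l,b)$, contradicting $H_i(a_l)$.
Hence $s=s'$.
\end{proof}

\begin{lemma}\label{lem:exist}
$\IS_{n-1}\vdash\bigvee_i[n]\varphi_i\to\bigvee_i\rho_i$.
\end{lemma}

\begin{proof}
We argue in $\IS_{n-1}$ and suppose that $\forall v\,\theta_i(u,v)$.
Then $H_i(a)$ holds for all $a\ge u$.
By the least number principle for $\Delta_0(\Sigma_{n-1})$-formulas, a run that does not halt can be extended by one entry.

Runs are strictly increasing, so the codes of runs with all entries at most $u$ are bounded by an elementary function of $u$.
There is therefore a longest such run.
Starting from it, extend $k$ times, unless a halting run is reached earlier.
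If none is reached earlier, then we obtain $k$ runs that have last entry greater than $u$ and have all $k$ colours.
The one of colour $i$ halts.
\end{proof}

Without collection, the formulas $\Run$ and $H_i$ need not have the expected quantifier complexity.
We approximate them by formulas that do.

\begin{lemma}\label{lem:approx}
There are a $\Sigma_n$-formula $\Run^+$ and $\Pi_n$-formulas $H_i^+$ such that $\EA$ proves $\Run^+\to\Run$ and $H_i^+\to H_i$, while $\IS_{n-1}$ proves the converse implications.
\end{lemma}

\begin{proof}
For $n=1$, take $\Run$ and $H_i$ themselves.
Let $n\ge2$.
For $\pi\in\Pi_{n-2}$, the formula $\exists r\forall y\le b\,\pi(y,(r)_y)$ is $\Sigma_{n-1}$ and implies $\forall y\le b\,\exists w\,\pi(y,w)$ in $\EA$.
The converse holds in $\IS_{n-1}$: bound the witnesses by collection, and code the sequence of least witnesses.

Write $\theta_i(u,v)$ as $\exists w\,\pi_i(u,v,w)$ with $\pi_i\in\Pi_{n-2}$.
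Since $H_i(a)$ is equivalent in $\EA$ to $\forall b\,\exists u\le a\,\forall v\le b\,\theta_i(u,v)$, we may take
\[
H_i^+(a):\equiv\forall b\,\exists u\,\exists r\bigl(u\le a\land\forall v\le b\,\pi_i(u,v,(r)_v)\bigr).
\]

Using pairing, combine the $\theta_i$ into one formula $\sigma(y)\equiv\exists w\,\pi(y,w)$ with $\pi\in\Pi_{n-2}$.
Then $\Run(s)$ is built from $\sigma$ and elementary formulas by connectives and bounded quantifiers, and the arguments of $\sigma$ in it are bounded by an elementary function $b(s)$.
Let $\Run^d(s)$ be the elementary formula obtained by replacing $\sigma(y)$ with membership of $y$ in the set coded by $d$.
Let $\Run^+(s)$ say that there are $d$ and $r$ such that
\[
\forall y\le b(s)\bigl(y\in d\to\pi(y,(r)_y)\bigr)\land\forall y\le b(s)\bigl(\sigma(y)\to y\in d\bigr)\land\Run^d(s).
\]
This formula is $\Sigma_n$.
Its first two conjuncts imply that $d$ agrees with $\sigma$ up to $b(s)$, so it implies $\Run(s)$.
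In $\IS_{n-1}$, numbers $d$ and $r$ satisfying these two conjuncts always exist.
\end{proof}

It remains to show that a run can halt only at a true sentence.
From $H_i(a)$ we cannot directly conclude that a single candidate $u\le a$ is never refuted, since this would use $\Sigma_n$-collection.
However, collection up to a given numeral is provable in $T$.

\begin{lemma}\label{lem:small}
$\EA\vdash\forall a\,\Box_T(H_i(\bar a)\to\varphi_i)$.
\end{lemma}

\begin{proof}
Given $a$, we describe the required $T$-proof.
From the $a+1$ sentences $\exists v\,\neg\theta_i(\bar u,v)$ with $u\le a$, one derives $\exists b\,P_i(\bar a,b)$ by taking maxima and using $u\le\bar a\to u=\bar0\lor\dots\lor u=\bar a$.
This gives a proof of
\[
H_i(\bar a)\to\bigvee_{u\le a}\forall v\,\theta_i(\bar u,v).
\]
Next let $u\le a$.
If $u$ is a pair $(z,p)$ in which $p$ proves $\Tr_n(\bar z)\to\varphi_i$, then $\forall v\,\theta_i(\bar u,v)$ implies $\Tr_n(\bar z)$, and $p$ yields $\varphi_i$.
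Otherwise the elementary part of $\theta_i(\bar u,v)$ is false, and $T$ refutes it by direct computation.
In both cases we have a proof of $\forall v\,\theta_i(\bar u,v)\to\varphi_i$.
All these proofs are elementary functions of $a$ and $u$, so they can be put together in $\EA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We check that the $\rho_i$ are selectors for $[n]$.
We argue in $\EA+\dia{n}\top$, which contains $\IS_{n-1}$ by~\ref{A3}.
Condition~\ref{S2} is Lemma~\ref{lem:exist}.

Suppose that a run of colour $i$ halts with last entry $a$.
Then $H_i^+(a)$ by Lemma~\ref{lem:approx}, so $[n]H_i^+(\bar a)$ by~\ref{A2}, and so $[n]H_i(\bar a)$.
By Lemma~\ref{lem:small} and~\ref{A1}, we get $[n]\varphi_i$.
This is~\ref{S1}.

Let $\rho_i^+$ be the $\Sigma_{n+1}$-sentence obtained from $\rho_i$ by using $\Run^+$ and $H_i^+$.
If $\rho_i$ holds, then so does $\rho_i^+$, and hence $[n]\rho_i^+$ by~\ref{A2}.
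By Lemmas~\ref{lem:approx} and~\ref{lem:excl}, $\EA$ proves $\rho_i^+\to\rho_i\land\bigwedge_{j\ne i}\neg\rho_j$.
This gives~\ref{S3}.

Thus every $[n]_T$ has selectors, and Theorem~\ref{thm:abstract} applies.
Its condition is equivalent to the consistency of all the theories $T+\dia{n}_T\top$, because $\GLP$ proves $\dia{t+1}\top\to\neg[t]^k\bot$.
If $T$ is sound, then all the sentences $\dia{n}_T\top$ are true.
\end{proof}

Applying Theorem~\ref{thm:abstract} to a sequence of length one, we also see that the logic of $[n]_T$ alone is $\GL$ if and only if $T\nvdash[n]_T^k\bot$ for every $k$.

\section{\texorpdfstring{The case of $\omega$-provability}{The case of omega-provability}}\label{sec:omega}

We follow Simpson~\cite{Sim09} for subsystems of second-order arithmetic.
Let $T$ extend $\ACA$.
As in~\cite{PW23}, an \emph{$\omega$-model} is a countable coded $\omega$-model together with a full satisfaction class, so that $\M\models T$ is arithmetical in $\M$.
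Let $V(x,Z)$ be the $\Pi^1_1$-formula saying that the sentence with code $x$ holds in every $\omega$-model of $T$ that contains $Z$.
Put
\[
[\omega]_T\varphi:\equiv V(\gn{\varphi},\varnothing),\qquad[\omega^*]_T\varphi:\equiv\exists Z\,V(\gn{\varphi},Z).
\]

Each of these forms a provability sequence together with $\Box_T$.
Indeed, $\ACA$ proves that a satisfaction class respects proofs, that arithmetical sentences are absolute for $\omega$-models, and that a true $\Pi^1_1$-statement holds in every $\omega$-model containing its parameters.
The last fact gives $[1]\varphi\to[1][1]\varphi$ for both predicates, and L\"ob's axiom then follows by diagonalization.

By the Kleene normal form theorem~\cite[Section~V.1]{Sim09}, there are linear orders $K_{x,Z}$, computed from $x$ and $Z$ by a fixed total Turing functional, such that $\ACA\vdash V(x,Z)\leftrightarrow\WO(K_{x,Z})$.
We write $K\unlhd L$ if $K$ is isomorphic to an initial segment of $L$, and $K\lhd L$ if this segment is proper.
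The set of predecessors of $a$ in $K$ is $K{\restriction}a$.

From now until the end of the proof of Theorem~\ref{thm:B}, assume that $T$ extends $\SAC$.
The following lemma is contained in the proof of~\cite[Proposition~2.3]{Ich26}.

\begin{lemma}\label{lem:cmp}
$\ACA$ proves the following.
Let $\M$ be an $\omega$-model of $T$, and let $K,L\in\M$ be such that $\WO(K)$ and $\M\models\WO(L)$.
Then $\M\models K\unlhd L\lor L\unlhd K$.
\end{lemma}

\begin{proof}
Suppose that $\M\not\models L\unlhd K$.
We show by arithmetical transfinite induction on $a\in K+1$ that $\M$ contains an isomorphism of $K{\restriction}a$ onto a proper initial segment of $L$.
Such isomorphisms are unique, because $K$ is well-ordered.
At a successor, extend the previous map by the least element of $L$ outside its range, which exists since $\M\models\WO(L)$.
At a limit, collect the previous maps by $\Sigma^1_1$-choice in $\M$ and take their union.
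In each case the range is proper by our supposition.
The top element of $K+1$ gives $\M\models K\unlhd L$.
\end{proof}

\begin{proposition}\label{prop:plain}
The predicate $[\omega]_T$ has selectors.
\end{proposition}

\begin{proof}
Put $K_i:=K_{\gn{\varphi_i},\varnothing}$, and let $\rho_i$ be the $\Pi^1_1$-sentence
\[
\WO(K_i)\land\bigwedge_{j<k}\neg(K_j\lhd K_i)\land\bigwedge_{j<i}\neg(K_j\unlhd K_i).
\]
Condition~\ref{S1} is clear.
If there is an $\omega$-model of $T$, then by Lemma~\ref{lem:cmp} those $K_j$ that are well-ordered are pairwise comparable.
If there are any, let $i$ be the least index of a shortest one.
Then $\rho_i$ holds, since $K_j\unlhd K_i$ implies $\WO(K_j)$.
This gives~\ref{S2}.

For~\ref{S3}, assume $\rho_i$, and let $\M$ be an $\omega$-model of $T$.
Then $\M\models\rho_i$.
If also $\M\models\rho_j$ with $j\ne i$, then $K_i$ and $K_j$ are comparable in $\M$ by Lemma~\ref{lem:cmp}.
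Every outcome of the comparison contradicts $\rho_i$ or $\rho_j$ in $\M$.
\end{proof}

With oracles, each sentence may have many witnesses, and we again use a cyclic search.
For a linear order $\gamma$ and $i<k$, consider the tree of all sequences $((z_0,g_0),\dots,(z_{m-1},g_{m-1}))$ from $\{0,1\}\times\gamma$ with the following property.
Whenever $p,q<m$ and the functional for $K_{\gn{\varphi_i},Z}$, run for $m$ steps with oracle $z_0\dots z_{m-1}$, declares that $p$ precedes $q$, we have $g_p<_\gamma g_q$.
Let $D_i(\gamma)$ be the Kleene--Brouwer ordering of this tree, where $\{0,1\}\times\gamma$ is ordered lexicographically.
It is nonempty and computable from $\gamma$.
An infinite path through the tree gives a set $Z$ and an embedding of $K_{\gn{\varphi_i},Z}$ into $\gamma$, and the converse holds if $\gamma$ is nonempty.
So $\ACA$ proves the following.
\begin{enumerate}[label=(D\arabic*)]
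\item\label{D1} If $\WO(\gamma)$ and $\neg\WO(D_i(\gamma))$, then $[\omega^*]_T\varphi_i$.
\item\label{D2} If $\gamma$ is nonempty and some $K_{\gn{\varphi_i},Z}$ embeds into $\gamma$, then $\neg\WO(D_i(\gamma))$.
\item\label{D3} An isomorphism of $\gamma$ with $\gamma'$ induces one of $D_i(\gamma)$ with $D_i(\gamma')$.
\end{enumerate}

\begin{definition}
A \emph{transfinite run} consists of a well-ordering $\gamma$ with a greatest element, a set of \emph{marks} in $\gamma$, each coloured by a residue modulo $k$, and a family of isomorphisms, subject to the following conditions.
\begin{enumerate}[label=(\roman*)]
\item The least element of $\gamma$ and all limit points of marks are marks of colour $0$, and the greatest element is a mark.
\item If $a<a'$ are consecutive marks and $a$ has colour $i$, then $a'$ has colour $i+1$, and the family contains an isomorphism of $D_i(\gamma{\restriction}a)$ onto the interval $[a,a')$.
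\end{enumerate}
If the greatest element $a$ has colour $i$, we say that the run has colour $i$, and that it \emph{halts} if $D_i(\gamma{\restriction}a)$ is not well-ordered.
\end{definition}

Apart from $\WO(\gamma)$, being a transfinite run is an arithmetical condition.

\begin{lemma}\label{lem:agree}
$\ACA$ proves the following.
Suppose that $\gamma$ and $\gamma'$ carry transfinite runs and that $\gamma\unlhd\gamma'$.
Then the isomorphism of $\gamma$ onto an initial segment of $\gamma'$ preserves and reflects marks and preserves colours.
If both runs halt, then they have the same colour.
\end{lemma}

\begin{proof}
By~\ref{D3}, we may regard $\gamma$ as an initial segment of $\gamma'$.
Suppose that $a\in\gamma$ is the least point at which the marks or colours differ.
By~(i), $a$ is neither the least element nor a limit point of marks, and there is a greatest mark $b<a$.
It has the same colour $i$ in both runs.
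In each run there is a next mark after $b$, and the two intervals from $b$ to these marks are both isomorphic to $D_i(\gamma{\restriction}b)$.
As $\gamma'$ is well-ordered, the intervals coincide.
So the next marks coincide and have the same colour.
One of them is $a$, since $a$ is a mark in at least one run, and this is a contradiction.

Now let $a$ be the greatest element of $\gamma$, and let $i$ be its colour.
If $a$ is not the greatest element of $\gamma'$, then $D_i(\gamma{\restriction}a)$ is isomorphic to an interval of $\gamma'$, so the first run does not halt.
\end{proof}

\begin{proposition}\label{prop:oracle}
The predicate $[\omega^*]_T$ has selectors.
\end{proposition}

\begin{proof}
Let $\rho_i$ say that there is a halting transfinite run of colour $i$.
We argue in $\ACA+\dia{\omega^*}_T\top$, so that every set belongs to an $\omega$-model of $T$.
Condition~\ref{S1} follows from~\ref{D1}.

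For~\ref{S3}, take as oracle a halting run of colour $i$, together with a descending sequence witnessing that it halts.
Every $\omega$-model $\M$ of $T$ containing this oracle satisfies $\rho_i$.
If $\M\models\rho_j$, then the order of the corresponding run is comparable in $\M$ with the order of the given one, by Lemma~\ref{lem:cmp}.
Lemma~\ref{lem:agree}, applied in $\M$, gives $j=i$.

For~\ref{S2}, suppose that $K:=K_{\gn{\varphi_i},Z}$ is well-ordered.
Let $\M$ be an $\omega$-model of $T$ containing $Z$, and let $\alpha:=K+1$, with greatest element $\infty$.
Let $B$ be the set of all $a\in\alpha$ such that $\M$ contains a transfinite run on $\{b\in\alpha:b\le a\}$.
This set exists because it is arithmetical in $\M$, and it contains the least element of $\alpha$.
Runs on initial segments of $\alpha$ cohere, by Lemma~\ref{lem:agree} and the uniqueness of isomorphisms between well-orderings.

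Let $a$ be a limit point of $B$.
For each $b<a$, the model $\M$ contains a run whose greatest element lies between $b$ and $a$.
By $\Sigma^1_1$-choice in $\M$, we may collect such runs, take their union and add $a$ as a mark of colour $0$.
So $a\in B$.
It follows that $B$ has a greatest element $a$.
Consider the run that ends at $a$, and let $j$ be its colour.

If this run halts, we are done.
Otherwise $D:=D_j(\alpha{\restriction}a)$ is well-ordered, and the run extends to a run of colour $j+1$ on $\alpha{\restriction}a+D+1$.
By Lemma~\ref{lem:cmp}, $D$ and $[a,\infty)$ are comparable in $\M$.
If $\M\models D\unlhd[a,\infty)$, then $B$ would have an element above $a$.
So $[a,\infty)\unlhd D$, and $K$ embeds into the nonempty order $\alpha{\restriction}a+D$.

Extend the run $k-1$ more times in the same way, unless a halting run is reached earlier.
If none is reached earlier, then one of these $k$ extensions has colour $i$, and it halts by~\ref{D2}.
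\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Ordinary provability has selectors, and so does $[1]$ by Propositions~\ref{prop:plain} and~\ref{prop:oracle}.
Since $T\vdash[0]^k\bot\to[1]^k\bot$, the first claim follows from Theorem~\ref{thm:abstract}.
Suppose that $T$ is true.
By the L\"owenheim--Skolem theorem, every set belongs to an $\omega$-model of all true sentences.
So $\dia{1}^k\top$ is true for every $k$, by induction on $k$, and $T$ does not refute it.
\end{proof}

We now turn to $\ACA$.
Consider the modal formula
\begin{equation}\label{eq:least}
\Box(\Box p\to\Box\bot)\lor\Box(\Box\neg p\to\Box\bot).
\end{equation}
It is not provable in $\GL$.
It fails at the root of the tree with two further nodes $x$ and $y$, each of which has a single leaf above it, when $p$ holds at the leaf above $x$ and fails at the leaf above $y$.

\begin{proposition}\label{prop:aca}
The provability logic of $[\omega]_{\ACA}$ over $\ACA$ contains~\eqref{eq:least}.
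\end{proposition}

\begin{proof}
Write $\Box$ for $[\omega]_{\ACA}$.
For a sentence $\varphi$, let $\varphi^a$ be its relativization to the sets that are computable from a finite jump of $\varnothing$.
We argue in $\ACA$.
By arithmetical induction, every $\omega$-model $\M$ of $\ACA$ contains all finite jumps of $\varnothing$.
Hence $\M\models\varphi^a$ if and only if $\varphi^a$, and so $\varphi^a\to\Box\varphi^a$.

Moreover, the sets just mentioned form an $\omega$-submodel of $\M$ that satisfies $\ACA$.
Its satisfaction class is obtained from that of $\M$ by relativizing formulas.
Thus $\ACA$ proves $\varphi^a\land\neg\Box\bot\to\neg\Box\neg\varphi$.
Applying this under $\Box$, we see that $\varphi^a$ implies $\Box(\Box\neg\varphi\to\Box\bot)$.
In the same way, $\neg\varphi^a$ implies $\Box(\Box\varphi\to\Box\bot)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Our results leave open the logic of $[\omega^*]_{\ACA}$, and the method of this paper cannot show that it is $\GL$.
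To see this, fix a sentence $\varphi$.
The set of all $Z$ such that $\varphi$ holds in the $\omega$-model of the sets arithmetical in $Z$ is Borel and invariant under Turing equivalence.
By Martin's theorems on Turing cones and Borel determinacy~\cite{Mar68,Mar75}, it contains a cone or is disjoint from one.
An $\omega$-model of $\ACA+\dia{\omega^*}_{\ACA}\top$ contains this model of arithmetical sets for each of its sets $Z$.
Taking the base of the cone as oracle, we see that every realization of~\eqref{eq:least} is true for $[\omega^*]_{\ACA}$.

If $[\omega^*]_{\ACA}$ had selectors, we could apply Section~\ref{sec:solovay} to the tree described before Proposition~\ref{prop:aca}.
The sentence $S_0$ would be true by~\eqref{eq:height}, and then Lemma~\ref{lem:solovay}(ii) and~\eqref{eq:truth} would give a false realization of~\eqref{eq:least}.
So there are no selectors.
This argument uses determinacy, however, and does not produce a new principle that is provable in $\ACA$.

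\begin{question}
What are the provability logics of $[\omega]_{\ACA}$ and $[\omega^*]_{\ACA}$ over $\ACA$?
\end{question}

Finally, Theorem~\ref{thm:A} brings Japaridze's theorem down to the same base theory as Solovay's theorem in~\cite{dJJM91}.
An extension to $\mathsf I\Delta_0+\Omega_1$ would in particular determine the logic of ordinary provability in that theory.
This is the problem studied in~\cite{BV93}, and we do not settle it.

\end{document}
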